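# The Gradient of the Stationary Density in the Thermostatted Periodic Lorentz Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of a periodic Lorentz gas with a weak field $E$ and a Gaussian thermostat is singular. Its local density and current are nevertheless known to be continuous and to respond linearly to $E$. We prove that both have bounded variation, and we give a formula for their gradients. For every small $E\neq0$ the gradients have a Cantor part in every open set, so this regularity cannot be improved to $W^{1,1}$. As $E\to0$ the density tends to a constant, but its total variation tends to a positive limit. Linear response holds in $W^{\alpha,1}$ for every $\alpha<1$ and fails in $BV$. The Green–Kubo coefficients have $L^1$ modulus of continuity of exact order $h\sqrt{\log(1/h)}$.

## 1. Introduction

We study the Moran–Hoover model [MH]. A particle moves in a table $Q$, obtained from the torus by removing finitely many convex obstacles. These have disjoint closures and $C^3$ boundaries of curvature $\kappa>0$. The horizon is finite: every long enough segment meets the interior of an obstacle. Collisions are elastic. Between them, the field $\mathbf E=(E,0)$ and the thermostat give

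$$
\dot{\mathbf x}=\mathbf v=(\cos\phi,\sin\phi),\qquad \dot\phi=-E\sin\phi,\qquad \mathbf x=(x,y). \tag{1}
$$

The flow $\Phi^t$ acts on $M=Q\times S^1$ and is reversible. We write $\pi:M\to Q$ for the projection. Displacements are always measured in the periodic lift of $Q$ to the plane.

The collision map $T_E$ has coordinates $(r,\psi)$, the arclength and the angle of reflection. Let $\mu_0$ be the probability measure proportional to $\cos\psi\,dr\,d\psi$. For $|E|\le E_0$ the measures $T_E^N\mu_0$ converge to the SRB measure $\mu_E$, which is singular when $E\ne0$ [CELS, C1, C2]. Let $\bar\tau_E$ be its mean free time and $m_E$ the corresponding invariant probability measure of the flow.

For a real or complex $F\in C^1(M)$, let $n_E^F$ be the density of $\pi_*(Fm_E)$. The choice $F=1$ gives the *local density* $n_E$. The choice $F=e^{i\phi}$ gives the *local current* $\mathbf j_E$, written as a complex number.

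Bonetto, Chernov, Korepanov and Lebowitz [BCKL] found that $n_E$ and $\mathbf j_E$ exist, are continuous, and obey Green–Kubo formulas as $E\to0$. Chernov and Korepanov [CK] gave full proofs of continuity for general small forces. They also proved that $n_E>0$, and established a general linear response theorem. The norms of Demers and Zhang [DZ] control how integrals over stable curves vary with the curve, but only with a small Hölder exponent.

These works leave open whether the projections have derivatives in any sense, and in which norms the response is linear. We answer the first question completely and find the sharp threshold for the second in the scale $W^{\alpha,1}$. The results hold for every table described above. The angular marginal of $m_E$ is not treated.

Several ideas come from earlier work. The conformal map that straightens the trajectories is due to Wojtkowski [W]. Integration by parts along unstable curves, with boundary terms on the singularities, was used by Chernov and Dolgopyat [CD, Ch. 5] to study the diffusion matrix. Our results parallel the appearance of Takagi and Lebesgue singular functions as cumulative distributions in baker-type models [TG, TGD]. A modulus $h\sqrt{\log(1/h)}$ also occurs in the parameter dependence of expanding interval maps [LS].

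Section 2 introduces the objects in the gradient formula and states the results. The proofs are in the appendices.

## 2. Local Structure of the Gradient

Throughout, $|E|\le E_0$ with $E_0$ small. Constants $C$ and $\vartheta<1$ may change from line to line, and do not depend on $E$.

### 2.1 Beams and Shadows

Put $\mathbf v^\perp=(-\sin\phi,\cos\phi)$ and

$$
\mathcal X=\mathbf v\cdot\nabla-E\sin\phi\,\partial_\phi,\qquad \mathcal H=\mathbf v^\perp\cdot\nabla-E\cos\phi\,\partial_\phi .
$$

A *beam* is a one-parameter family of trajectories. Modulo the generator $\mathcal X$, its variation is $Y\mathcal H+A\partial_\phi$. We call $Y$ its signed width and $A/Y$ its curvature.

The trajectories are geodesics of the flat metric $e^{2Ex}|d\mathbf x|^2$. Indeed, the map $z\mapsto e^{Ez}/E$, with $z=x+iy$, takes them to straight lines of direction $\phi+Ey$. The usual billiard formulas [CM] therefore give

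$$
\dot A=0,\quad \tfrac{d}{dt}(e^{Ex}Y)=e^{Ex}A;\qquad
Y^+=-Y^-,\quad A^+=-A^--\frac{2\kappa_E}{\cos\psi}Y^- \tag{2}
$$

in flight and at collisions respectively. Here $\kappa_E=\kappa+\mathbf E\cdot\boldsymbol\nu>0$, and $\boldsymbol\nu$ is the unit normal pointing into $Q$.

For two beams around the same trajectory, the Wronskian $e^{Ex}(Y\tilde A-\tilde YA)$ is constant. A dispersing beam ($A/Y>0$) stays dispersing, and its width grows exponentially with the number of collisions.

Let $q_1,q_2,\dots$ be the past collision points of a phase point, the most recent first. Put

$$
S_N=x-x(q_N),\qquad \rho_N=e^{ES_N},\qquad m_{E,N}=\gamma_E\,\rho_N\,d\mathbf x\,d\phi,\qquad \gamma_E=\frac1{2|\partial Q|\bar\tau_E}.
$$

The divergence of eq. (1) is $-E\cos\phi$. Hence $m_{E,N}$ is the suspension of $T_E^{N-1}\mu_0$ divided by $\bar\tau_E$, and $m_{E,N}\to m_E$ weakly.

Let $B_N$ be the curvature of the beam emitted from the point $q_N$. Appendix A shows that

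$$
B=\lim_{N\to\infty} B_N,\qquad B'=\lim_{N\to\infty}\partial_\phi B_N
$$

exist $m_E$-almost everywhere and are integrable.

Let $\Gamma$ be the set of unit vectors tangent to $\partial Q$. It consists of two copies of $\partial Q$, with arclength parameter $s$. The tangency at $s$ is not counted as a collision. Define

$$
\sigma_{E,N}(ds)=\gamma_E\,\kappa_E(s)\,\rho_N(s)\,ds .
$$

**Proposition 1.** *The measures $\sigma_{E,N}$ converge weakly to a finite measure $\sigma_E$, which has no atoms and has full support. As $E\to0$, $\sigma_E$ converges weakly to $\sigma_0=\gamma_0\kappa\,ds$. For $E\neq0$, $\sigma_E$ is singular with respect to $ds$.*

Consider a beam of curvature $B(s)$ that passes the obstacle at $s$ without hitting it. Let $Y(s,t)$ be its width at time $t$. We normalize by $Y(s,0)=1$ if the obstacle is on the side of $\mathbf v^\perp$, and $Y(s,0)=-1$ otherwise. The *shadow measure* is the finite signed measure on $M$ defined by

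$$
\int f\,d\zeta_E=\int_\Gamma\int_0^\infty\frac{f(\Phi^ts)}{Y(s,t)}\,dt\,\sigma_E(ds). \tag{3}
$$

It lives on the edges of the shadows cast by the obstacles.

### 2.2 Local Density and Current

Write $D$ for the distributional gradient in the interior of $Q$, and put $\mathbf E^\perp=(0,E)$.

**Theorem 1.** *For every $F\in C^1(M)$ we have $\|n_E^F\|_{BV(Q)}\le C\|F\|_{C^1}$, and*

$$
Dn_E^F=\pi_*(\mathbf G\,m_E)-\pi_*(F\mathbf v^\perp\zeta_E), \tag{4}
$$

*where*

$$
\mathbf G=\nabla F+F\mathbf E-(\partial_\phi F)\,\mathbf E^\perp+B\,\partial_\phi(F\mathbf v^\perp)+B'F\mathbf v^\perp .
$$

Since $n_E$ is continuous and positive, the local average velocity $\mathbf j_E/n_E$ is also in $BV$.

The first term in eq. (4) is absolutely continuous, and we denote its density by $\mathbf a_E^F$. At $E=0$ the two terms cancel for $F=1$ and $F=e^{i\phi}$, because $n_0^F$ is constant. Any small nonzero field destroys this cancellation completely.

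**Theorem 2.** *Let $F=1$ or $F=e^{i\phi}$.*

*(a) For $0<|E|\le E_0$, the second term in eq. (4) is the Cantor part of $Dn_E^F$. Its variation measure is $\pi_*|\zeta_E|$, which is positive on every nonempty open set. Thus neither $n_E$ nor $\mathbf j_E$ belongs to $W^{1,1}$ on any such set.*

*(b) As $E\to0$ we have $\mathbf a_E^F\to\mathbf a_0^F$ in $L^1(Q)$, and $\mathbf a_0^1\not\equiv0$. Moreover,*

$$
\lim_{E\to0,\ E\ne0}|Dn_E^F|(Q)=\|\mathbf a_0^F\|_{L^1}+\gamma_0\int_\Gamma\int_0^\infty\frac{\kappa(s)\,dt\,ds}{|Y(s,t)|}>0, \tag{5}
$$

*where the right side is computed in the billiard without field.*

So the almost everywhere defined slope $\mathbf a_E^1$ of the density stays of order one, however weak the field is. Taking the curl in eq. (4) shows also that the singular part of the vorticity of $\mathbf j_E$ is exactly $\pi_*\zeta_E$.

### 2.3 Linear Response

By eq. (5), the map $E\mapsto n_E$ is not even continuous at $E=0$ in $BV$. With any fractional order of smoothness below one, it is differentiable there.

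**Theorem 3.** *(a) For every $F\in C^1(M)$ there is a function $d^F$ such that, as $E\to0$,*

$$
\frac{n_E^F-n_0^F}{E}\to d^F\quad\text{in } W^{\alpha,1}(Q)\ \text{ for every }\alpha<1 .
$$

*(b) Let $F=1$ or $F=e^{i\phi}$. Let $\Omega$ be a nonempty open set with closure in the interior of $Q$, and let $\mathbf e$ be a unit vector. There is $C=C(\Omega,\mathbf e)$ such that for all small $h>0$,*

$$
C^{-1}h\sqrt{\log(1/h)}\le\|d^F(\cdot+h\mathbf e)-d^F\|_{L^1(\Omega)}\le Ch\sqrt{\log(1/h)} .
$$

For these two choices of $F$, the functions $d^F$ are the linear response coefficients of the density and current studied in [BCKL]. They have unbounded variation on every open set, although each $n_E^F$ has bounded variation.

## Appendix A. Estimates on Beams

### A.1 Known facts

We use the following results. Stable, unstable and homogeneous curves have their usual meaning [CM, C1].

**(F1) Growth and distortion** [C1, C2, DZ]. Let $W$ be a homogeneous unstable curve of bounded curvature, and let $W_i$ be the homogeneous components of $T_E^jW$. Then $T_E^j$ has bounded distortion on each $T_E^{-j}W_i$, and

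$$
\sum_i|T_E^{-j}W_i|/|W_i|\le C(\vartheta^j+|W|).
$$

**(F2) Drift.** For almost every point of such a curve, the $x$-displacement after $j$ collisions is $j\bar\Delta_E+o(j)$, where $\bar\Delta_E$ is the mean displacement under $\mu_E$. This follows from the coupling lemma [C2] and the ergodic theorem. By Ohm's law with positive conductivity [CELS], $E\bar\Delta_E>0$ for $E\ne0$.

**(F3) Integrals on stable curves** [DZ, Sect. 2]. Put $\hat\rho_N=d(T_E^N\mu_0)/d\mu_0$. Call a stable curve $V$ admissible if it is short, homogeneous and of bounded curvature. For such $V$ and $g\in C^1(V)$, the limit below exists and

$$
\Big|\lim_{N\to\infty}\int_V g\,(\hat\rho_N-1)\cos\psi\,d\ell\Big|\le C|E|^\beta\|g\|_{C^1},
$$

with a fixed $\beta>0$. This is the spectral gap together with the Hölder continuity of the spectral projector in the weak norm of [DZ].

**(F4) Terms of the Kawasaki series** [CK, Sect. 5]. If $g$ is $\frac12$-Hölder on each domain of continuity of $T_E$, with norm $\|g\|$, then

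$$
|\mu_0(g\circ T_E^{N})-\mu_0(g\circ T_E^{N-1})|\le C|E|\vartheta^N\|g\|.
$$

**(F5) Diffusion at $E=0$** [C3], [DN, Sect. 2.3]. Under normalized length on any arc of $\Gamma$, the process $S_{[Nt]}/\sqrt N$ converges in law to a nondegenerate Brownian motion. Also $\|S_N\|_{L^p}\le C_p\sqrt N$ for all $p<\infty$, both on $\Gamma$ and on $(M,m_0)$. These follow from the invariance principle and the moderate deviation bound for standard families, applied to the reversed trajectories.

### A.2 Branches

We use two kinds of beams. The first consists of the rays leaving a point of $\partial Q$, parametrized by $\psi$. The second consists of the tangent trajectories, parametrized by $s$ and followed forward or backward.

A *$j$-branch* is a maximal open parameter interval on which no new tangency occurs up to and including the $j$-th collision. There are at most $C^j$ of them. In particular, only countably many trajectories have two tangencies.

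For an interval $I$ inside a $j$-branch, let $\omega_j(I)$ be the supremum over $I$ of $1/|Y|$ at the $j$-th collision.

**Lemma 1.** *For every parameter interval $J$,*

$$
\sum_{j\text{-branches }I}\omega_j(I\cap J)\le C(\vartheta^j+|J|). \tag{6}
$$

*Moreover, $(T_E^j\mu_0)(\cos\psi<\varepsilon)\le C\varepsilon^2$ for all $j$.*

*Proof.* By reversibility it suffices to consider forward beams. At the first collision the beam gives a bounded number of unstable curves of bounded curvature. On their part in the $k$-th homogeneity strip, the parameter element is comparable to $k^{-2}d\ell$. Apply (F1) to each such part and sum over $k$.

By eq. (2), the width at collision $j$ is comparable to the derivative of arclength along the image curve at collision $j-1$. Each component of that curve meets a bounded number of $j$-branches. This proves eq. (6).

On a $j$-branch $I$ of a beam of the first kind, the $j$-th angle $\psi_j$ is monotone, with speed at least $C^{-1}|Y|/\cos\psi_j$. So the part of $I$ where $\cos\psi_j<\varepsilon$ has length at most $C\omega_j(I)\varepsilon^2$. Sum over $I$ and integrate over the source point. ∎

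### A.3 The derivative of the curvature

Fix a phase point $(\mathbf x,\phi)$. Let $c_k$ be the cosine of the reflection angle at $q_k$, and let $t_1$ be the time elapsed since $q_1$.

We use the flat metric, scaled to agree with the Euclidean one at $\mathbf x$. In this metric let $l_k$ be the length of the flight leaving $q_k$; for $k=1$ the flight is stopped at $\mathbf x$. Let $K_k$ be twice the curvature of the obstacle at $q_k$, divided by $c_k$. Then

$$
1/B_N=l_1+1/\big(K_1+1/(l_2+\dots+1/(K_{N-1}+1/l_N))\big).
$$

This continued fraction converges at a uniform exponential rate [CM, Ch. 4].

Normalize the beam from $q_N$ to have width one at $\mathbf x$. In the flat metric, let $Y_k$ be its width at $q_k$ and $A_k$ its value of $A$ on the flight leaving $q_k$. Differentiating the continued fraction gives

$$
\partial_\phi B_N=\sum_{k<N}Y_k^2\,\partial_\phi K_k-\sum_{k\le N}A_k^2\,\partial_\phi l_k . \tag{7}
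$$

**Lemma 2.** *Let $N\ge2$. Then $B_N$ and the terms $k=1$ in eq. (7) are at most $C/(c_1(c_1+t_1))$ in absolute value. The terms with $k\ge2$ are at most $C\vartheta^k/c_k$. In $L^{5/4}(m_{E,N})$, the norm of $B_N$ is at most $C$ and that of the $k$-th terms is at most $C\vartheta^k$.*

*Proof.* Write $\lesssim$ for an inequality up to a factor $Ce^{C|E|k}$. Consider the beam obtained by varying $\phi$ at fixed $\mathbf x$. Let $w_k$ be its absolute width at $q_k$, and $a_k$ its value of $|A|$ on the flight leaving $q_k$. Then

$$
a_1=1,\quad w_1=l_1,\quad a_{k+1}=a_k+K_kw_k,\quad w_{k+1}=w_k+l_{k+1}a_{k+1}.
$$

This beam is converging and the beam from $q_N$ is dispersing. So the two terms of their Wronskian have the same sign. The Wronskian has modulus one, and therefore

$$
|Y_k|\le1/a_{k+1},\qquad |A_k|\le1/w_k .
$$

As $\phi$ varies, $q_k$ moves with speed $w_k/c_k$, and its reflection angle moves with speed at most $a_{k+1}$. Hence

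$$
|\partial_\phi K_k|\lesssim a_{k+1}/c_k^2,\qquad |\partial_\phi l_k|\lesssim w_k/c_k .
$$

For the second bound we used $w_{k-1}/c_{k-1}\lesssim a_k\lesssim w_k$ when $k\ge2$.

For $k\ge2$, both terms in eq. (7) are thus $\lesssim1/(w_kc_k)$. The numbers $w_k$ grow at an exponential rate independent of $E$, which absorbs the factor $e^{C|E|k}$. For $k=1$, use $a_2\ge C^{-1}(1+t_1/c_1)$ and $|A_1|=B_N\le C/(c_1+t_1)$.

Finally, $1/(c_1(c_1+t_1))\le c_1^{-3/2}t_1^{-1/2}$. Under $m_{E,N}$ the $k$-th past collision has a distribution bounded by $C\,T_E^{N-k}\mu_0$. The $L^{5/4}$ bounds now follow from Lemma 1, since $15/8<2$ and $5/8<1$. ∎

The second estimate of Lemma 1 passes to the limit $\mu_E$. So the bounds of Lemma 2 also hold under $m_E$. Each term of eq. (7) converges as $N\to\infty$, because the continued fractions do. Dominated convergence then gives the existence of $B'$, as a series obeying the same bounds.

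## Appendix B. The Measure on Tangent Trajectories

We prove Proposition 1. Branches of $\Gamma$ now refer to the past. Let $P_j(s)$ be the collision state at $q_j(s)$. Then

$$
\rho_N=\rho_j\cdot\hat\rho_{N-j}\circ P_j .
$$

For $j\ge2$, the images under $P_j$ of the $j$-branches are preimages of the singularity curves of $T_E$. They split into admissible stable curves.

**An upper bound.** Let $I$ be an arc inside a $j$-branch, and let $N>j$. We claim that

$$
\sigma_{E,N}(I)\le C\,\omega_j(I)\sup_I\rho_j . \tag{8}
$$

Let $r(s)$ be the coordinate of $q_N(s)$, and $\psi$ the angle there. Let $(Y,A)$ describe the beam emitted from this point, and $(\tilde Y,\tilde A)$ the tangent beam. Compare their Wronskian just after $q_N$ and just before $q_j$. The first beam is dispersing and the second converging. Just before $q_j$ we have $|\tilde A|\ge C^{-1}|\tilde Y|$. Thus

$$
e^{Ex(q_N)}\cos\psi\,|r'(s)|\ge C^{-1}e^{Ex(q_j)}\,|Y(q_j)|\,|\tilde Y(q_j)| .
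$$

It follows that

$$
\rho_N\,ds\le C\rho_j\,\omega_j(I)\,\frac{|dr|}{|Y(q_j)|}.
$$

For fixed $r$, each $(N-j)$-branch of the beam from $r$ gives an increasing curve in the collision space. It meets the decreasing curve $P_j(I)$ a bounded number of times. By eq. (6), the sum of $1/|Y(q_j)|$ over all $s\in I$ with $r(s)=r$ is therefore bounded. Integration over $r$ proves eq. (8).

Eqs. (6) and (8) give

$$
\sigma_{E,N}(J)\le Ce^{C|E|j}(\vartheta^j+|J|)
$$

for every arc $J$. For $N\le j$ this bound is trivial. Choosing $\vartheta^j$ comparable to $|J|$, we obtain

$$
\sigma_{E,N}(J)\le C|J|^{1/2}\quad\text{for all }N. \tag{9}
$$

**Convergence.** Let $g\in C^1$ have compact support inside a $2$-branch. Change variables by $P_2$. The image of the support stays away from $\cos\psi=0$, so (F3) shows that $\int g\,d\sigma_{E,N}$ converges.

By eq. (9), small neighborhoods of the finitely many endpoints of the branches have uniformly small mass. Hence $\sigma_{E,N}$ converges weakly to a measure without atoms.

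If $g$ has compact support inside a $2$-branch for $E=0$, the same holds for small $E$, with uniform $C^1$ bounds after the change of variables. Then (F3) gives $\int g\,d\sigma_E\to\int g\,d\sigma_0$. Using eq. (9) again, we get $\sigma_E\to\sigma_0$.

**Full support.** Fix an arc $J$ and choose $j$ with $\vartheta^j\le|J|$. We have

$$
|J|\le\sum_I\omega_j(I\cap J)\int_{I\cap J}|\tilde Y(q_j)|\,ds .
$$

By eq. (6), one of these integrals is at least $C^{-1}$. Since $|\tilde Y|\,ds=\cos\psi\,|dr|$, the curve $P_j(I\cap J)$ contains a compact admissible curve $V$ with $\int_V\cos\psi\,d\ell\ge\delta_0$. Here $\delta_0>0$ does not depend on $J$ or $E$.

If $CE_0^\beta<\delta_0$, then (F3) gives $\lim_N\int_V\hat\rho_N\cos\psi\,d\ell>0$. Pulling back by $P_j$ gives $\sigma_E(J)>0$.

**Singularity.** Let $E\ne0$. Reversibility and (F2) give

$$
ES_j=-jE\bar\Delta_E+o(j)\to-\infty
$$

for Lebesgue almost every $s$. On a $j$-branch the point $q_j$ stays on one obstacle of the lifted table, so $\rho_j$ varies there by a bounded factor.

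Fix $\varepsilon>0$, and let $\Gamma_j$ be the union of the $j$-branches on which $\sup\rho_j\le\varepsilon$. Then $|\Gamma\setminus\Gamma_j|\to0$ as $j\to\infty$. On the other hand, eqs. (6) and (8) give $\sigma_E(\Gamma_j)\le C\varepsilon$. As $\varepsilon$ is arbitrary, $\sigma_E$ is singular. ∎

## Appendix C. Derivation of the Gradient Formula

### C.1 A finite number of collisions

Put $\mathcal U_N=\mathcal H+B_N\partial_\phi$. Define $Y_j(s,t)$ like $Y(s,t)$, with $B_j(s)$ in place of $B(s)$. Let $\mathcal T_k(s)$ be the set of times $t>0$ by which the trajectory of $s$ has made exactly $k$ collisions. Set

$$
\int f\,d\zeta_{E,N}=\sum_{k=0}^{N-1}\int_\Gamma\int_{\mathcal T_k(s)}\frac{f(\Phi^ts)}{Y_{N-k}(s,t)}\,dt\,\sigma_{E,N-k}(ds). \tag{10}
$$

On $\mathcal T_k(s)$ we have $1/|Y_{N-k}|\le C\vartheta^k$. By eq. (9), the $k$-th term has mass at most $C\vartheta^k$.

**Lemma 3.** *Let $N\ge2$. Let $f\in C^1$ have compact support in the interior of the lifted phase space, and let $g$ be a continuous function on the lifted boundary. Then*

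$$
\int(\mathcal Xf)\,g(q_N)\,dm_{E,N}=0,
$$

$$
\int(\mathcal U_Nf+f\,\partial_\phi B_N)\,g(q_N)\,dm_{E,N}=\int f\,g(q_N)\,d\zeta_{E,N}.
$$

*Proof.* Describe a phase point by the coordinates $(r,\psi)$ at $q_N$ and the time $t$ elapsed since then. In these coordinates

$$
m_{E,N}=\gamma_E\cos\psi\,dr\,d\psi\,dt .
$$

The first identity follows by integrating over $t$ along the last flight.

For the second, replace $t$ by the flat length $L$, where $dL=e^{Ex}dt$. The fronts $L=\text{const}$ of a point source are orthogonal to its rays. Hence $\partial_\psi=Y\mathcal U_N$, where $Y$ is the width of the beam from $r$. For fixed $(r,L)$ we must therefore integrate

$$
\partial_\psi f\cdot\frac{e^{-Ex}\cos\psi}{Y}
$$

over those $\psi$ whose rays have made exactly $N-1$ collisions. We integrate by parts. The factor $g(q_N)$ is constant in this integration.

The interior term is given by the divergence of $\mathcal U_N$ with respect to $m_{E,N}$. The field $\mathcal U_N$ annihilates $x(q_N)$, and $e^{Ex}\mathcal H$ is divergence free. So this divergence is $\partial_\phi B_N$, which is integrable by Lemma 2.

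There is no boundary term at $\psi=\pm\pi/2$, where $\cos\psi=0$ and $1/Y$ is bounded. There is none at rays ending on $\partial Q$, where $f=0$. What remains are the finitely many rays that were tangent to an obstacle at an earlier time. After discarding countably many $r$, each of them has only one tangency.

On the side of such a ray where the neighbors hit the obstacle, eq. (2) gives $|Y|\to\infty$. The boundary term on that side vanishes. On the other side it equals $fe^{-Ex}\cos\psi/Y$, with $Y$ oriented toward the obstacle at the tangency.

It remains to integrate these terms over $r$ and $L$. The rays with $k$ collisions after the tangency are parametrized by $s\in\Gamma$, and their source is $q_{N-k}(s)$. At $s$ the tangent beam has $\tilde Y=0$ and $|\tilde A|=\kappa_E$. Conservation of the Wronskian gives

$$
\cos\psi\,|dr|=\rho_{N-k}(s)\,\kappa_E(s)\,|Y(s)|\,ds,
$$

where $Y(s)$ is the width of the source beam at the tangency. With the above orientation, $Y/|Y(s)|=Y_{N-k}(s,t)$. Since $e^{-Ex}dL=dt$, the boundary terms add up to eq. (10). ∎

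For a function $\chi(\mathbf x)$ we have $\nabla\chi=\mathbf v\,\mathcal X\chi+\mathbf v^\perp\mathcal U_N\chi$. A direct computation gives

$$
\mathcal X(F\mathbf v)+\mathcal H(F\mathbf v^\perp)=\nabla F+F\mathbf E-(\partial_\phi F)\mathbf E^\perp .
$$

Apply the first identity of Lemma 3 to $\chi F\mathbf v$ and the second to $\chi F\mathbf v^\perp$, and add. The result is

$$
D\Big(\gamma_E\int F\,g(q_N)\rho_N\,d\phi\Big)=\pi_*\big[g(q_N)\,\Xi_N\big],\qquad
\Xi_N=\mathbf G_N\,m_{E,N}-F\mathbf v^\perp\zeta_{E,N}. \tag{11}
$$

Here $\mathbf G_N$ is $\mathbf G$ with $B_N,\partial_\phi B_N$ in place of $B,B'$. By Lemma 2 and the bound on eq. (10),

$$
|\Xi_N|(M)\le C\|F\|_{C^1}. \tag{12}
$$

### C.2 Passage to the limit

We treat two limits together: $N\to\infty$ at fixed $E$, and $E\to0$ with $N=\infty$. Index either sequence by $i$, and omit the index for the limiting objects. In both cases $m_i\to m$ weakly; for the second limit see [CELS].

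**Lemma 4.** *In both limits $\zeta_i\to\zeta$ weakly, and in the second also $|\zeta_i|\to|\zeta|$ weakly. For every $\varepsilon>0$ there is $\tilde{\mathbf G}\in C^1(M)$ such that*

$$
\int|\mathbf G-\tilde{\mathbf G}|\,dm<\varepsilon,\qquad \limsup_i\int|\mathbf G_i-\tilde{\mathbf G}|\,dm_i<\varepsilon .
$$

*Proof.* We use the extended continuous mapping theorem. Suppose that $\lambda_i\to\lambda$ weakly and that $h_i$ is uniformly integrable with respect to $\lambda_i$. Suppose also that, for $\lambda$-almost every $p$, we have $h_i(p_i)\to h(p)$ whenever $p_i\to p$. Then $\int h_i\,d\lambda_i\to\int h\,d\lambda$.

Apply this to the $k$-th time integral in eq. (10), with $Y$ or with $|Y|$. The hypothesis holds at every $s$ whose trajectory has no second tangency, because the continued fractions converge uniformly. The other $s$ form a countable set, and $\sigma_E$ has no atoms. The tails in $k$ are uniformly small. This gives the statements about $\zeta$. Note that $|\zeta_E|$ is given by eq. (3) with $|Y|$, since $(s,t)\mapsto\Phi^ts$ is injective once those countably many $s$ are removed.

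Next truncate the series (7) in $\mathbf G_i$. By Lemma 2, the error is uniformly small in $L^1(m_i)$, and the truncations are uniformly integrable. They satisfy the convergence hypothesis at every interior point with no tangency in its past, hence $m$-almost everywhere. Choose $\tilde{\mathbf G}$ close to $\mathbf G$ in $L^1(m)$. Then apply the theorem to the distance between $\tilde{\mathbf G}$ and the truncation of $\mathbf G_i$. ∎

In particular $\mathbf G_Nm_{E,N}\to\mathbf Gm_E$ weakly. Let $N\to\infty$ in eqs. (11) and (12), with $g=1$. This proves Theorem 1. ∎

## Appendix D. The Cantor Part and the Weak Field Limit

Put $Z(s,t)=\pi(\Phi^ts)$. The Jacobian of $Z$ is, up to sign, the width of the tangent beam. So $Z$ is a local diffeomorphism for $t>0$, away from collisions and further tangencies.

We need two observations.

*(i) Suppose that the trajectory of $s$ has no second tangency, and that $Z(s,t)=Z(s',t')$ with $(s,t)\neq(s',t')$. Then the two velocities at this point are not parallel.*

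If they were equal, the trajectory of $s$ would contain the tangency $s'$ at the time $t-t'\ne0$. If they were opposite, it would contain the reverse of $s'$ at the time $t+t'$.

*(ii) Every interior point of $Q$ has the form $Z(s,t)$, with no other contact with $\partial Q$ during $(0,t]$.*

Follow the rays through the point backward to their first contact with $\partial Q$. If none of these contacts were tangential, the collision angle would be a strictly monotone continuous function on the circle of directions. This is impossible.

**Proof of Theorem 2(a).** By Proposition 1 there is a Borel set $\mathcal N\subset\Gamma$ of zero length and full $\sigma_E$-measure. We may assume that none of its trajectories has a second tangency.

Cover $\mathcal N\times(0,\infty)$, with collision times removed, by countably many open sets on which $Z$ is a diffeomorphism. The image of $\mathcal N\times(0,\infty)$ in $Q$ then has zero area. So the second term in eq. (4) is the singular part of $Dn_E^F$. There is no jump part, since $n_E^F$ is continuous [CK]. Hence this term is the Cantor part [AFP].

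We next rule out cancellations under the projection. Fix $s\in\mathcal N$ and one of the open sets. Let $(s'(t),t'(t))$ be the preimage of $Z(s,t)$ in that set, where it exists. If this preimage is not $(s,t)$, then $ds'/dt\ne0$ by (i). Since $\mathcal N$ has zero length, the set of such $t$ with $s'(t)\in\mathcal N$ has measure zero.

By Fubini's theorem, $Z$ is therefore injective on a set of full $\sigma_E\otimes dt$-measure. As $|F|=1$, we conclude that

$$
|\pi_*(F\mathbf v^\perp\zeta_E)|=\pi_*|\zeta_E| .
$$

By (ii), the preimage under $Z$ of a nonempty open set contains an open rectangle. This rectangle has positive measure, because $\sigma_E$ has full support. ∎

**Proof of Theorem 2(b).** Take $\tilde{\mathbf G}$ from Lemma 4 for the limit $E\to0$. Then

$$
\limsup_{E\to0}\|\mathbf a_E^F-\mathbf a_0^F\|_{L^1}\le2\varepsilon+\limsup_{E\to0}\|n_E^{\tilde{\mathbf G}}-n_0^{\tilde{\mathbf G}}\|_{L^1}.
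$$

The functions $n_E^{\tilde{\mathbf G}}$ are bounded in $BV$ by Theorem 1, and they converge weakly as measures. By compactness they converge in $L^1$. Hence $\mathbf a_E^F\to\mathbf a_0^F$ in $L^1$.

Part (a) gives

$$
|Dn_E^F|(Q)=\|\mathbf a_E^F\|_{L^1}+|\zeta_E|(M).
$$

Together with Lemma 4, this proves eq. (5).

Finally, $\mathbf a_0^1\,d\mathbf x=\pi_*(\mathbf v^\perp\zeta_0)$, since $n_0$ is constant. Let $Q_\delta$ be the layer of width $\delta$ along $\partial Q$. Extend $\boldsymbol\nu$ to it as the gradient of the distance to $\partial Q$.

A tangent trajectory first leaves $Q_\delta$ at a time asymptotic to $\sqrt{2\delta/\kappa(s)}$. During this time $\boldsymbol\nu\cdot\mathbf v^\perp/Y=-1+o(1)$. Every other visit to $Q_\delta$ lasts at most $C\sqrt\delta$. For almost every $s$, the other visits during any fixed flight last $O(\delta)$ in total. Since $1/|Y|\le C\vartheta^k$ on the $k$-th flight, dominated convergence gives

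$$
\lim_{\delta\to0}\delta^{-1/2}\int_{Q_\delta}\mathbf a_0^1\cdot\boldsymbol\nu\,d\mathbf x=-\gamma_0\int_\Gamma\sqrt{2\kappa}\,ds\ne0 .
$$

Thus $\mathbf a_0^1\not\equiv0$. ∎

## Appendix E. Regularity of the Green–Kubo Coefficients

Constants in this appendix may depend on $F$. Put

$$
\bar F=\int F\,d\phi,\qquad u_N=\int F(\rho_N-1)\,d\phi,\qquad d_N=\int F\,S_N\big|_{E=0}\,d\phi .
$$

### E.1 Proof of Theorem 3(a)

Use eq. (11) with $g=1$ and with $g=e^{Ex}$. Divide the second identity by $e^{Ex}$ and subtract it from the first. This gives

$$
\gamma_EDu_N=\gamma_E\bar F\,\mathbf E\,d\mathbf x+\pi_*\big[(1-\rho_N^{-1})\,\Xi_N\big].
$$

If $|E|N\le1$, then $|1-\rho_N^{-1}|\le C|E|N$. If $|E|N>1$, we use eq. (11) with $g=1$ directly. In both cases eq. (12) yields

$$
\|u_N\|_{BV}\le C|E|N. \tag{13}
$$

Apply (F4) to the integral of $\chi F$ over one flight. We obtain

$$
\Big|\int(u_{N+1}-u_N)\chi\,d\mathbf x\Big|\le C|E|\vartheta^N\|\chi\|_{C^1}.
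$$

Extend $u_{N+1}-u_N$ by zero to the torus. By the trace theorem, this preserves the bound (13) up to a constant. Comparing with a mollification at scale $\delta=\vartheta^{N/2}$ gives

$$
\|u_{N+1}-u_N\|_{L^1}\le C|E|(N\delta+\vartheta^N/\delta)\le C|E|N\vartheta^{N/2}. \tag{14}
$$

Now use the interpolation inequality $\|u\|_{W^{\alpha,1}}\le C_\alpha\|u\|_{L^1}^{1-\alpha}\|u\|_{BV}^\alpha$. It shows that $u_N/E$ converges in $W^{\alpha,1}$ as $N\to\infty$, uniformly in $E$. The limit is $(n_E^F/\gamma_E-\bar F)/E$.

For fixed $N$, we have $u_N/E\to d_N$ in $L^1$ as $E\to0$, by bounded convergence. By eq. (13) and interpolation, this convergence also holds in $W^{\alpha,1}$. We may therefore exchange the two limits:

$$
\frac{n_E^F/\gamma_E-\bar F}{E}\to d_\infty:=\lim_{N\to\infty}d_N\quad\text{in }W^{\alpha,1}.
$$

Taking $F=1$ and integrating over $Q$ shows that $\gamma_E$ has a derivative $\gamma_0'$ at $E=0$. Part (a) follows, with $d^F=\gamma_0d_\infty+\gamma_0'\bar F$. From eq. (14) we also get

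$$
\|d_\infty-d_N\|_{L^1}\le CN\vartheta^{N/2}. \tag{15}
$$

### E.2 Proof of Theorem 3(b)

Now $E=0$ and $\bar F$ is constant, so it suffices to study $d_\infty$. Eq. (11) with $g=1$ and $g=x$ gives

$$
\gamma_0Dd_N=\gamma_0\bar F\,(1,0)\,d\mathbf x+\pi_*[S_N\,\Xi_N]. \tag{16}
$$

For $t\in\mathcal T_k(s)$ we have $S_N(\Phi^ts)=S_N(s)+O(k+1)$.

**Upper bound.** Hölder's inequality, Lemma 2 and (F5) give $|Dd_N|(Q)\le C\sqrt N$. By eq. (15),

$$
\|d_\infty(\cdot+h\mathbf e)-d_\infty\|_{L^1(\Omega)}\le Ch\sqrt N+CN\vartheta^{N/2}.
$$

Take $N$ to be a large multiple of $\log(1/h)$.

**Lower bound.** We test eq. (16) against functions adapted to one family of tangent rays.

By (ii) of Appendix D, there is a small rectangle $R$ of pairs $(s,t)$, all in the first flight, which $Z$ maps $C^2$-diffeomorphically into $\Omega$. The direction of the rays varies with $s$. So we can choose $R$ and a complex number $\lambda$ of modulus one such that

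$$
H(s,t):=-\operatorname{Re}\big(\lambda F\,\mathbf e\cdot\mathbf v^\perp\big)/Y(s,t)>0\quad\text{on }R .
$$

Here $F$ and $\mathbf v^\perp$ are evaluated at $\Phi^ts$. Let $s(\mathbf x)$ be the first coordinate of $(Z|_R)^{-1}$. Fix a smooth nonzero function $0\le\eta\le1$ with compact support in $Z(R)$.

Let $j=[\varepsilon N]$, with a small $\varepsilon>0$ to be fixed below. There are at most $C^j$ branches of depth $j$ in $\Gamma$, and $S_j$ has bounded oscillation on each. Take on each branch the sign of $S_j$ at its midpoint, and mollify at scale $(2C)^{-j}$. This gives a function $g_N$ on $\Gamma$ with

$$
|g_N|\le1,\qquad \|g_N\|_{C^2}\le Ce^{C_1\varepsilon N},
$$

where $C_1$ does not depend on $\varepsilon$. By (F5), $g_N-\operatorname{sign}S_j\to0$ in measure, and $g_N\to0$ in the weak-* topology of $L^\infty(\Gamma)$.

Put $\chi_N(\mathbf x)=\eta(\mathbf x)\,g_N(s(\mathbf x))$. We claim that

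$$
\liminf_{N\to\infty}N^{-1/2}\operatorname{Re}\Big(\lambda\int\chi_N\,\mathbf e\cdot Dd_N\Big)>0. \tag{17}
$$

The first term of eq. (16) contributes $O(N^{-1/2})$.

Consider next the term containing $\mathbf G_N$. These functions converge almost everywhere and are bounded in $L^{5/4}(m_0)$, so they converge in $L^{6/5}(m_0)$. Since $\|S_N\|_{L^6}\le C\sqrt N$, we may replace $\mathbf G_N$ by a fixed smooth $\tilde{\mathbf G}$ with an arbitrarily small error. By E.1, applied to $\tilde{\mathbf G}$, the functions $\int\tilde{\mathbf G}S_N\,d\phi$ are bounded in $L^1(Q)$. So this term contributes $o(1)$.

In the shadow term, replace $S_N(\Phi^ts)$ by $S_N(s)$ and $Y_{N-k}$ by $Y$. The error is $o(1)$, by (F5) and dominated convergence. Up to the factor $\gamma_0^{-1}$, we are left with

$$
\int_\Gamma\frac{S_N(s)}{\sqrt N}\,b_N(s)\,\sigma_0(ds),\qquad b_N(s)=\int_0^\infty\chi_N(Z(s,t))\,H(s,t)\,dt .
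$$

Write $b_N=g_Nb+\tilde b_N$, where $g_Nb$ is the contribution of $(s,t)\in R$. The function $b$ is bounded, nonnegative and independent of $N$, and it has positive integral.

Suppose that the trajectory of $s$ has no second tangency. By (i), the function $t\mapsto s(Z(s,t))$ has nonzero derivative during all other visits to $Z(R)$. A change of variables then expresses $\tilde b_N(s)$ as the integral of $g_N$ against an $L^1$ function independent of $N$. Hence $\tilde b_N(s)\to0$. The functions $\tilde b_N$ are uniformly bounded, so they tend to zero in $L^2$. By (F5), their contribution is $o(1)$.

For the remaining term, apply (F5) on arcs and approximate $b$ in $L^2$ by step functions. With $\mathcal W$ the limiting Brownian motion, we get

$$
\int_\Gamma g_N\frac{S_N}{\sqrt N}\,b\,d\sigma_0\ \longrightarrow\ \mathbb E\big[\operatorname{sign}(\mathcal W_\varepsilon)\,\mathcal W_1\big]\int b\,d\sigma_0=\mathbb E|\mathcal W_\varepsilon|\int b\,d\sigma_0>0 .
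$$

This proves eq. (17).

Fix $\varepsilon$ so small that $N\vartheta^{N/2}e^{C_1\varepsilon N}\to0$. Eqs. (15) and (17) then give, for large $N$,

$$
\Big|\int d_\infty\,\partial_{\mathbf e}\chi_N\,d\mathbf x\Big|\ge C^{-1}\sqrt N .
$$

On the other hand, Taylor's formula for $\chi_N$ gives

$$
\Big|\int d_\infty\,\partial_{\mathbf e}\chi_N\,d\mathbf x\Big|\le h^{-1}\|d_\infty(\cdot+h\mathbf e)-d_\infty\|_{L^1(\Omega)}+Che^{C_1\varepsilon N}.
$$

The choice $N=[\log(1/h)/(C_1\varepsilon)]$ yields the lower bound. ∎
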